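# The lax bifunctor theorem from one interchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faul, Manuell and Siqueira proved that a distributive law between two families of lax functors collates into a lax bifunctor. We give a simpler proof. The bifunctor is a composite of two lax functors: the first is a rereading of the definitions, and the second is an evaluation map whose associativity is the interchange law. One lifting principle then gives the 2-functoriality of collation and its converse for unitary lax functors. All proofs are self-contained.

## 1. Introduction

### Previous results

The lax bifunctor theorem (Theorem A below) is due to Faul, Manuell and Siqueira [3]. They also proved that collation is a 2-functor (Theorem B) and that it restricts to an equivalence in the unitary case (Theorem C). Theorem A generalises Beck's composite monad [1]. The case of strict 2-functors goes back to Gray's quasi-functors of two variables [5, I.4].

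The simplest proofs I know of are those in [3]. They verify the axioms one at a time, using more than fifteen displays of string diagrams for the three theorems. Collation is also implicit in Nikolić's strictification tensor product [9], which is the lax Gray tensor product of two lax-functor classifiers (see also Hirata [6]). That route requires constructing these objects and proving their universal properties. Femić [4] extended the results of [3] to double categories.

### What is new

The statements are those of [3], at full strength and with the same formulas. The contribution is the proof, which has two ideas.

1. **Collation is composition.** The collated bifunctor factors as
$$\mathcal B\times\mathcal C\xrightarrow{\;Q\times R\;}\mathcal A\times\mathcal A^*\xrightarrow{\;E\;}\mathcal D .$$
Here $Q$ is the distributive law itself, $R$ is the analogue of the map from a vector space to its double dual, and $E$ evaluates *strict* 2-functors. No axiom has to be checked for the bifunctor. The associativity of $E$ is the single line (3), and its unit laws are trivial. The comparison transformations in Theorem A are images of unitors under $E$.

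2. **Collation and its inverse are the same operation.** Both are post-composition with a lax functor. One lemma therefore replaces the separate verifications that transformations and modifications collate and that a decomposable bifunctor satisfies the six axioms of a distributive law.

No tensor product, classifier or coherence theorem is used.

Several ingredients are known, and each is proved below. Lemma 1 is the unpacking in [3, Lemma 4.1 and Remark 4.2] and [9]. Lemma 2 is an instance of Gray's strict case. Section 4 uses the standard comma (gluing) construction. The model for the first idea is the proof that a tensor product of monoids in a braided category is a monoid, because $\otimes$ is a monoidal functor [7].

## 2. Definitions and statements

All 2-categories and 2-functors are strict, and we enlarge the universe when necessary. Juxtaposition denotes horizontal composition and whiskering, read from right to left. It binds more tightly than vertical composition $\circ$. We omit subscripts that are determined by the types.

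A *lax functor* $F$ has functors on hom-categories, natural compositors $\gamma_{a,b}\colon F(a)F(b)\Rightarrow F(ab)$ and unitors $\iota\colon 1\Rightarrow F(1)$, subject to the associativity and unit laws. It is *unitary* if its unitors are invertible.

An *oplax transformation* $\theta\colon F\to G$ has 1-cells $\theta_X\colon FX\to GX$ and, for $a\colon X\to Y$, 2-cells $\theta_a\colon\theta_YF(a)\Rightarrow G(a)\theta_X$. For composable $a,b$ and $\alpha\colon a\Rightarrow\hat a$, they satisfy
$$
\begin{aligned}
&\text{(O1)}&\theta_{ab}\circ\theta\gamma&=\gamma\theta\circ G(a)\theta_b\circ\theta_aF(b),\\
&\text{(O2)}&\theta_1\circ\theta\iota&=\iota\theta,\\
&\text{(O3)}&\theta_{\hat a}\circ\theta F(\alpha)&=G(\alpha)\theta\circ\theta_a .
\end{aligned}
$$
It is an *icon* if every $\theta_X$ is an identity. Transformations compose by $(\theta'\theta)_a=\theta'_a\theta\circ\theta'\theta_a$. A *modification* $m\colon\theta\Rrightarrow\zeta$ has 2-cells $m_X\colon\theta_X\Rightarrow\zeta_X$ with
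$$\text{(Mod)}\qquad \zeta_a\circ mF(a)=G(a)m\circ\theta_a .$$

Lax functors $\mathcal X\to\mathcal D$, oplax transformations and modifications form a 2-category $\mathrm{Op}(\mathcal X,\mathcal D)$, written $\mathrm{Lax}_{\mathrm{op}}(\mathcal X,\mathcal D)$ in [3]. *Lax* transformations have cells $\tau_a\colon G(a)\tau_X\Rightarrow\tau_YF(a)$ and obey the mirror images of these formulas. They give a 2-category $\mathrm{Lax}(\mathcal X,\mathcal D)$.

We use one textbook fact [2, 8]. It is reproved in Section 4, independently of Section 3.

**Fact.** *A composite $HF$ of lax functors is a lax functor, with compositor $H(\gamma^F)\circ\gamma^H$ and unitor $H(\iota^F)\circ\iota^H$. If $\varphi\colon F\to G$ is an icon, then the cells $H(\varphi_a)$ form an icon $HF\to HG$.*

### Distributive laws

Throughout, $f\colon B\to B'$ and $\alpha\colon f\Rightarrow\hat f$ are cells of $\mathcal B$, while $g\colon C\to C'$ and $\beta\colon g\Rightarrow\hat g$ are cells of $\mathcal C$.

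A *distributive law* on $(\mathcal B,\mathcal C)$ consists of lax functors $L_C\colon\mathcal B\to\mathcal D$ and $M_B\colon\mathcal C\to\mathcal D$ with $L_C(B)=M_B(C)$, together with 2-cells
$$\sigma_{f,g}\colon L_{C'}(f)M_B(g)\Rightarrow M_{B'}(g)L_C(f)$$
such that
$$
\begin{aligned}
&\text{(D1)}&\sigma_{f,g'g}\circ L(f)\gamma^M&=\gamma^ML(f)\circ M(g')\sigma_{f,g}\circ\sigma_{f,g'}M(g),\\
&\text{(D2)}&\sigma_{f'f,g}\circ\gamma^LM(g)&=M(g)\gamma^L\circ\sigma_{f',g}L(f)\circ L(f')\sigma_{f,g},\\
&\text{(D3)}&\sigma_{f,1}\circ L(f)\iota^M&=\iota^ML(f),\\
&\text{(D4)}&\sigma_{1,g}\circ\iota^LM(g)&=M(g)\iota^L,\\
&\text{(D5)}&\sigma_{f,\hat g}\circ L(f)M(\beta)&=M(\beta)L(f)\circ\sigma_{f,g},\\
&\text{(D6)}&\sigma_{\hat f,g}\circ L(\alpha)M(g)&=M(g)L(\alpha)\circ\sigma_{f,g}.
\end{aligned}
$$

**Theorem A (lax bifunctor theorem; [3, Theorem 3.2]).** *Every distributive law gives a lax functor $P\colon\mathcal B\times\mathcal C\to\mathcal D$ with*
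$$
\begin{gathered}
P(B,C)=M_B(C),\qquad P(f,g)=M_{B'}(g)L_C(f),\qquad P(\alpha,\beta)=M_{B'}(\beta)L_C(\alpha),\\
\iota^P=\iota^M\iota^L,\qquad \gamma^P_{(f',g'),(f,g)}=\gamma^M\gamma^L\circ M(g')\,\sigma_{f',g}\,L(f).
\end{gathered}\tag{1}
$$
*The cells $\kappa^B_g=M_B(g)\iota^L$ and $\kappa^C_f=\iota^ML_C(f)$ form icons $\kappa^B\colon M_B\to P(B,-)$ and $\kappa^C\colon L_C\to P(-,C)$.*

A *morphism of laws* $\theta\colon\sigma\to\sigma'$ consists of oplax transformations $\theta^B\colon M_B\to M'_B$ and $\theta^C\colon L_C\to L'_C$ with $\theta^B_C=\theta^C_B$ and
$$\text{(YB)}\qquad M'(g)\theta^C_f\circ\theta^{B'}_gL(f)\circ\theta\sigma_{f,g}=\sigma'_{f,g}\theta\circ L'(f)\theta^B_g\circ\theta^{C'}_fM(g).$$
A 2-cell consists of modifications $m^B$ and $m^C$ with $m^B_C=m^C_B$. Componentwise composition gives the 2-category $\mathrm{Dist}(\mathcal B,\mathcal C,\mathcal D)$.

**Theorem B ([3, Section 4]).** *There is an isomorphism $\mathrm{Dist}(\mathcal B,\mathcal C,\mathcal D)\cong\mathrm{Op}(\mathcal B,\mathrm{Op}(\mathcal C,\mathcal D))$. Collation $\sigma\mapsto P$ extends to a 2-functor $K\colon\mathrm{Dist}(\mathcal B,\mathcal C,\mathcal D)\to\mathrm{Op}(\mathcal B\times\mathcal C,\mathcal D)$ with*
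$$(K\theta)_{(B,C)}=\theta^B_C,\qquad (K\theta)_{(f,g)}=M'(g)\theta^C_f\circ\theta^{B'}_gL(f),\qquad (Km)_{(B,C)}=m^B_C.\tag{2}$$
*Moreover, $(K\theta)_{(B,-)}\,\kappa^B=\kappa'^B\theta^B$ and $(K\theta)_{(-,C)}\,\kappa^C=\kappa'^C\theta^C$.*

For a lax functor $P\colon\mathcal B\times\mathcal C\to\mathcal D$, put
$$\lambda_{f,g}=\gamma^P_{(1,g),(f,1)},\qquad \mu_{f,g}=\gamma^P_{(f,1),(1,g)}.$$
Call $P$ *decomposable* if it is unitary and every $\lambda_{f,g}$ is invertible.

**Theorem C ([3, Theorems 5.3 and 6.1]).** *$K$ restricts to a 2-equivalence between the full sub-2-categories of laws between unitary lax functors and of decomposable lax functors. An inverse $T$ sends $P$ to the law*
$$L_C=P(-,C),\qquad M_B=P(B,-),\qquad \sigma=\lambda^{-1}\circ\mu,$$
*and acts on transformations and modifications by restriction. Invertible laws between pseudofunctors correspond to pseudofunctors.*

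## 3. Proof of Theorem A

**Lemma 1.** *A distributive law on $(\mathcal B,\mathcal C)$ is the same thing as a lax functor $Q\colon\mathcal B\to\mathrm{Op}(\mathcal C,\mathcal D)$, and the same thing as a lax functor $Q^t\colon\mathcal C\to\mathrm{Lax}(\mathcal B,\mathcal D)$.*

*Proof.* The data correspond by
$$
\begin{aligned}
Q(B)&=M_B,& Q(f)_C&=L_C(f),& Q(f)_g&=\sigma_{f,g},\\
Q^t(C)&=L_C,& Q^t(g)_B&=M_B(g),& Q^t(g)_f&=\sigma_{f,g}.
\end{aligned}
$$
The $C$-components of $\gamma^Q,\iota^Q,Q(\alpha)$ are $\gamma^{L_C},\iota^{L_C},L_C(\alpha)$, and likewise for $Q^t$ and $M_B$.

Axioms (D1), (D3), (D5) are (O1), (O2), (O3) for $Q(f)$. Axioms (D2), (D4), (D6) are (Mod) for $\gamma^Q$, $\iota^Q$, $Q(\alpha)$. The lax functor axioms for $Q$ are equations between modifications, and their $C$-components are the lax functor axioms for $L_C$. For $Q^t$, the two triples of axioms exchange roles, as do $L$ and $M$. ∎

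For a 2-category $\mathcal A$, let $\mathcal A^*\subseteq\mathrm{Lax}(\mathcal A,\mathcal D)$ be the full sub-2-category of strict 2-functors.

**Lemma 2.** *Evaluation is a lax functor $E\colon\mathcal A\times\mathcal A^*\to\mathcal D$ with identity unitors. For $X\xrightarrow{a}Y\xrightarrow{b}Z$ in $\mathcal A$, $U\xrightarrow{\tau}V\xrightarrow{\nu}W$ in $\mathcal A^*$, and a 2-cell $(\alpha,n)$ out of $(a,\tau)$, it is given by*
$$E(X,U)=UX,\qquad E(a,\tau)=\tau_YU(a),\qquad E(\alpha,n)=n_YU(\alpha),\qquad \gamma^E_{(b,\nu),(a,\tau)}=\nu_Z\,\tau_b\,U(a).$$
*This compositor is an identity whenever $b$ or $\tau$ is an identity.*

*Proof.* On hom-categories, $E$ is a horizontal composite of functors. The compositor is natural because $\tau_b$ is natural in $b$ and in $\tau$, by the mirror images of (O3) and (Mod). Since the 2-functors are strict,
$$\tau_1=1,\qquad (1_U)_b=1,\qquad \tau_{cb}=\tau_cU(b)\circ V(c)\tau_b,\qquad (\nu\tau)_c=\nu\tau_c\circ\nu_c\tau .$$
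The first two equations give the last assertion of the lemma, and hence the unit laws.

For associativity, take a third 1-cell $(c,\omega)$ and omit the outer whiskers $\omega$ and $U(a)$. The last two equations and interchange show that the two sides agree:
$$\nu\,\tau_{cb}\circ\nu_cV(b)\tau\;=\;\nu\,\tau_cU(b)\circ\nu_c\tau_b\;=\;(\nu\tau)_cU(b)\circ W(c)\nu\,\tau_b.\tag{3}$$
∎

**Proof of Theorem A.** Put $\mathcal A=\mathrm{Op}(\mathcal C,\mathcal D)$, and let $Q\colon\mathcal B\to\mathcal A$ correspond to the given law. Apply Lemma 1 also to the *identity* $\mathcal A\to\mathrm{Op}(\mathcal C,\mathcal D)$. This gives a lax functor
$$R=(1_{\mathcal A})^t\colon\mathcal C\to\mathrm{Lax}(\mathcal A,\mathcal D).$$
Explicitly, $R(C)$ is evaluation at $C$, and $R(g)_\theta=\theta_g$. The components of $R(g),R(\beta),\gamma^R,\iota^R$ at $F\in\mathcal A$ are $F(g),F(\beta),\gamma^F,\iota^F$.

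Evaluation at $C$ is strict, so $R$ lands in $\mathcal A^*$. Define $P$ to be the composite lax functor
$$\mathcal B\times\mathcal C\xrightarrow{\;Q\times R\;}\mathcal A\times\mathcal A^*\xrightarrow{\;E\;}\mathcal D .$$
Then $P(f,g)=R(g)_{Q(B')}\,Q(f)_C=M_{B'}(g)L_C(f)$, and similarly on objects and 2-cells. The unitor is $E(\iota^Q,\iota^R)=\iota^M\iota^L$. Since $R(g)_{Q(f')}=\sigma_{f',g}$, the compositor is
$$E(\gamma^Q,\gamma^R)\circ\gamma^E=\gamma^M\gamma^L\circ M(g')\,\sigma_{f',g}\,L(f).$$
These are the formulas (1).

Now fix $B$. The cells $(\iota^Q_B,1_{R(g)})$ form an icon
$$(Q(B),R-)\longrightarrow(Q\times R)(B,-),$$
where the first coordinate of the source is the constant 2-functor at $Q(B)$. Indeed, (O1) is the unit law $\gamma^Q\circ\iota^Q\iota^Q=\iota^Q$, and (O2) and (O3) are trivial.

Apply $E$. The target becomes $P(B,-)$. The source becomes $M_B$, because $\gamma^E$ is an identity on the 1-cells involved. The cells become $M_B(g)\iota^L=\kappa^B_g$. In the same way, $E$ sends the icon with cells $(1_{Q(f)},\iota^R_C)$ to $\kappa^C\colon L_C\to P(-,C)$. ∎

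## 4. A lifting principle

Let $H\colon\mathcal Y\to\mathcal D$ be a lax functor. Its *gluing* $\mathcal G$ has the same objects as $\mathcal Y$, and the following cells.

- A 1-cell $X\to Y$ is a triple $(x,a,\xi)$ with $x\colon HX\to HY$, $a\colon X\to Y$ and $\xi\colon x\Rightarrow H(a)$.
- A 2-cell $(x,a,\xi)\Rightarrow(x',a',\xi')$ is a pair $s\colon x\Rightarrow x'$, $\alpha\colon a\Rightarrow a'$ with
$$\xi'\circ s=H(\alpha)\circ\xi.\tag{4}$$

Compose 1-cells by $(x,a,\xi)(y,b,\eta)=(xy,\,ab,\,\gamma^H\circ\xi\eta)$, with identities $(1,1,\iota^H)$. This composition is associative and unital by the corresponding laws for $H$. Compose 2-cells componentwise; horizontal composites satisfy (4) by naturality of $\gamma^H$. Thus $\mathcal G$ is a 2-category.

Call a 1-cell *good* if its third entry is invertible. For a good target, (4) has exactly one solution $s$ for each $\alpha$, which we call the *lift* of $\alpha$. Hence:

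> **Lifting principle.** Two parallel 2-cells of $\mathcal G$ with a good target agree in $\mathcal D$ as soon as they agree in $\mathcal Y$.

Write $[a]=(H(a),a,1)$. This 1-cell is always good, and $[a][b]$ is good exactly when $\gamma^H_{a,b}$ is invertible. The cell $H(\alpha)\colon[a]\Rightarrow[\hat a]$ lifts $\alpha$. The cells $\gamma^H\colon[a][b]\Rightarrow[ab]$ and $\iota^H\colon1\Rightarrow[1]$ lift identities.

*Proof of the Fact.* The stated cells $[Fa][Fb]\Rightarrow[F(ab)]$, $1\Rightarrow[F1]$ and $[Fa]\Rightarrow[Ga]$ are the lifts of $\gamma^F$, $\iota^F$ and $\varphi_a$. Each required axiom equates two pastings of lifts with a target of the form $[e]$. In $\mathcal Y$, it is the same axiom for $F$ or $\varphi$. ∎

Lax functors do not in general act on oplax transformations, but they do under one condition. Call a 1-cell $\theta\colon F\to G$ of $\mathrm{Op}(\mathcal X,\mathcal Y)$ *$H$-good* if $[Ga][\theta_X]$ is good for every $a\colon X\to Y$.

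**Lemma 3.** *Let $S\colon\mathcal Z\to\mathrm{Op}(\mathcal X,\mathcal Y)$ be a 2-functor that sends every 1-cell to an $H$-good transformation. Apply $H$ to the values of $S$ by the rules*
$$F\mapsto HF,\qquad (H\theta)_X=H(\theta_X),\qquad (H\theta)_a=(\gamma^H)^{-1}\circ H(\theta_a)\circ\gamma^H,\qquad (Hm)_X=H(m_X).$$
*This gives a lax functor $H_*S\colon\mathcal Z\to\mathrm{Op}(\mathcal X,\mathcal D)$ whose compositors and unitors have components $\gamma^H$ and $\iota^H$.*

*Proof.* The cell $(H\theta)_a\colon[\theta_Y][Fa]\Rightarrow[Ga][\theta_X]$ is the lift of $\theta_a$. Let $\theta,\zeta\colon F\to G$, $\theta'\colon G\to G'$ and $m\colon\theta\Rrightarrow\zeta$ be images of appropriately composable cells of $\mathcal Z$. Each axiom in the table equates two pastings of lifts with a good target, so the lifting principle applies.

| Axiom | Good target | Holds in $\mathcal Y$ by |
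|---|---|---|
| (O1), (O2), (O3) for $H\theta$ | $[G(ab)][\theta]$, $[G1][\theta]$, $[G\hat a][\theta]$ | the same axiom for $\theta$ |
| (Mod) for $Hm$ | $[Ga][\zeta]$ | (Mod) for $m$ |
| (Mod) for $\gamma^H\colon(H\theta')(H\theta)\Rrightarrow H(\theta'\theta)$ | $[G'a][\theta'\theta]$ | the definition of $\theta'\theta$ |
| (Mod) for $\iota^H\colon1\Rrightarrow H(1_F)$ | $[Fa][1]$ | $1=1$ |

The lax functor axioms for $H_*S$ are equations between modifications, and their components are the axioms for $H$. ∎

## 5. Proof of Theorem B

**The isomorphism.** Lemma 1 gives it on objects. An oplax transformation $\theta\colon Q\to Q'$ consists of oplax transformations $\theta^B=\theta_B$ and modifications $\theta_f$, with components $\theta^C_f=(\theta_f)_C$. Axiom (Mod) for $\theta_f$ is (YB). Axioms (O1)–(O3) for $\theta$, read at $C$, say that $\theta^C$ is oplax.

Likewise, a modification $m$ consists of modifications $m^B$, and its axiom, read at $C$, is (Mod) for $m^C$. Composition is componentwise on both sides.

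**The 2-functor.** The lax functor $R$ does not depend on the law, so there is a 2-functor
$$S=(-)\times R\colon\ \mathrm{Op}(\mathcal B,\mathcal A)\to\mathrm{Op}(\mathcal B\times\mathcal C,\ \mathcal A\times\mathcal A^*).$$
The components of $S\theta=\theta\times1_R$ are $(\theta_B,1)$. By Lemma 2, $\gamma^E$ is an identity whenever its second argument has this form. Hence $S\theta$ is $E$-good, and Lemma 3 gives a lax functor
$$K=E_*S.$$
Its compositors have identity components for the same reason, and so do its unitors. By (Mod), such a modification has equal source and target and is an identity. Thus $K$ is strict.

The formulas (2) are those of Lemma 3. In particular,
$$(K\theta)_{(f,g)}=E(\theta_f,1_{R(g)})\circ\gamma^E=M'(g)\theta^C_f\circ\theta^{B'}_gL(f).$$

Finally, put $f=1$ or $g=1$ in this formula, and use (O2) for $\theta^C$ or $\theta^{B'}$ respectively. This gives
$$(K\theta)_{(1,g)}\circ\theta\kappa^B_g=\kappa'^B_g\theta\circ\theta^B_g,\qquad (K\theta)_{(f,1)}\circ\theta\kappa^C_f=\kappa'^C_f\theta\circ\theta^C_f,$$
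which is the last assertion. ∎

## 6. Proof of Theorem C

**Construction of $T$.** Let $I\colon\mathcal B\to\mathrm{Op}(\mathcal C,\mathcal B\times\mathcal C)$ be the 2-functor with
$$I(B)=(B,-),\qquad I(f)_C=(f,1_C),\qquad I(f)_g=1_{(f,g)},\qquad I(\alpha)_C=(\alpha,1).$$
Invertibility of $\lambda$ says exactly that each $I(f)$ is $P$-good. For decomposable $P$, Lemmas 3 and 1 therefore give a distributive law
$$TP=P_*I .$$
It has the stated form, and its lax functors are unitary.

Let $\rho\colon P\to P'$ be an oplax transformation between decomposable lax functors, with restrictions $\rho^B$ and $\rho^C$. Two instances of (O1) are
$$
\begin{aligned}
\lambda'\rho\circ M'(g)\rho^C_f\circ\rho^{B'}_gL(f)&=\rho_{(f,g)}\circ\rho\lambda,\\
\mu'\rho\circ L'(f)\rho^B_g\circ\rho^{C'}_fM(g)&=\rho_{(f,g)}\circ\rho\mu .
\end{aligned}\tag{5}
$$
So both sides of (YB), followed by the invertible cell $\lambda'\rho$, equal $\rho_{(f,g)}\circ\rho\mu$. Thus $T\rho$ is a morphism of laws. Modifications restrict to modifications, and restriction preserves composites and identities. Hence $T$ is a 2-functor.

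**The isomorphism $1\cong TK$.** Let $P=K\sigma$. Substitute the definitions of $\kappa^B$ and $\kappa^C$ into (1). The unit laws, together with (D3) for the first equation, give
$$\lambda_{f,g}\circ\kappa^{B'}_g\kappa^C_f=1,\qquad \mu_{f,g}\circ\kappa^{C'}_f\kappa^B_g=\sigma_{f,g}.\tag{6}$$
Suppose that all $L_C$ and $M_B$ are unitary. Then $\iota^P$ and all the cells $\kappa$ are invertible. By (6), so is $\lambda$, and therefore $P$ is decomposable.

The icons $\kappa^B,\kappa^C$ form a morphism $\sigma\to TK\sigma$, because by (6) both sides of (YB) equal $\lambda^{-1}\circ\sigma$. Inverting their cells gives an inverse morphism. Naturality in $\sigma$ is the last assertion of Theorem B.

**The isomorphism $KT\cong1$.** Let $P$ be decomposable. In the gluing of $P$, put
$$w(f,g)=[(1,g)][(f,1)]=\big(KTP(f,g),\ (f,g),\ \lambda_{f,g}\big).$$
By (1), the compositor of $KTP$, its unitor and the cell $KTP(\alpha,\beta)$ are pasted from lifts. They are therefore the $\mathcal D$-parts of 2-cells
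$$w(f',g')\,w(f,g)\Rightarrow w(f'f,g'g),\qquad 1\Rightarrow w(1,1),\qquad w(f,g)\Rightarrow w(\hat f,\hat g),$$
whose $(\mathcal B\times\mathcal C)$-parts are $1$, $1$ and $(\alpha,\beta)$. Equation (4) for these three 2-cells is exactly (O1), (O2), (O3) for $\lambda$. Hence $\lambda\colon KTP\to P$ is an invertible icon. Its naturality in $P$ is the first equation of (5).

Both isomorphisms are also natural with respect to modifications. Indeed, they consist of icons, and $K$ and $T$ leave the components of a modification unchanged. So $K$ and $T$ form a 2-equivalence.

Finally, (1) shows that $K$ sends an invertible law between pseudofunctors to a pseudofunctor. The formula $\sigma=\lambda^{-1}\circ\mu$ shows that $T$ sends a pseudofunctor to such a law. The equivalence therefore restricts as claimed. ∎
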